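\documentclass[twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Law}{\mathscr{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tribu}{\boldsymbol{\Sigma}}
\newcommand{\op}{^{\mathrm{op}}}

\title[Rigidity of Filtrations from Cellular Automata]{Non-standardness and Rigidity of Backward Filtrations: Noisy Cellular Automata over Groups and Quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
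We classify the backward filtrations generated by the cellular automata $x(i)\mapsto x(i)x(i+1)$ over finite groups, when each cell is resampled with a small probability $p$. The filtration is standard in Vershik's sense if and only if the group is nilpotent. For the other groups, $p$ and the quotient of the group by its hypercentre form a complete isomorphism invariant. For almost every Latin square in place of the group table, the filtration is non-standard and determines the automaton up to renaming of the symbols and reflection. All these automata are ergodic, but in the non-standard cases no real-time coupling can show it.
\end{abstract}

\maketitle

\section{Introduction}

A backward filtration is an increasing sequence $\F=(\F_n)_{n\le0}$ of sigma-algebras indexed by negative time. It records what an observer of a process has learnt since time $-\infty$, and forgets how the states are named. We ask how much of a probabilistic cellular automaton (PCA) can be read from this record alone.

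Throughout, sigma-algebras are complete and countably generated modulo null sets. We write $\Law(X)$ for the law of $X$, $\tribu(X)$ for the sigma-algebra it generates, and $\U_S$ for the uniform law on a finite set $S$. Intervals of times or sites consist of integers.

The classification of filtrations goes back to Vershik~\cite{Vershik}. He discovered that a filtration with trivial tail need not be \emph{standard}, that is, immersible in the filtration of an independent sequence. Building on work of Tsirelson~\cite{Tsirelson}, \'Emery and Schachermayer~\cite{ES} characterized standardness by the existence of successful real-time couplings. Some non-standard filtrations, notably those of random walks in random scenery, have been told apart by invariants of entropy type~\cite{HHR,VG}. Invariants are hard to find because, when each step adds an independent diffuse random variable, any finite part of the filtration looks like that of an independent sequence.

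Lanthier and de la Rue~\cite{LR} brought cellular automata into this theory. For the rule $x(i)+x(i+1)$ over a finite Abelian group, they proved that the filtration of the noisy automaton is of product type at every noise level. It thus remembers nothing about the group or the noise. They also introduced a finer, \emph{dynamical} classification, which takes the spatial shift into account (see also~\cite{Benzoni}), and they suggested that dynamical standardness might be lost at low noise.

We show that a transition of this kind does occur when the group is not nilpotent, for instance for $S_3$, and that it is already visible in the usual (static) classification. At low noise we then carry out this classification completely. For a group with trivial centre, the abstract filtration, with no shift and no notion of cell, remembers the noise level and the multiplication table.

\subsection{The automata and their filtrations}
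\label{sec:def}

A \emph{quasigroup} is here a finite set $A$, $|A|\ge2$, with an operation $*$ whose table is a Latin square. In particular all our groups are finite and non-trivial. We write $A\op$ for the same set with the operation $(a,b)\mapsto b*a$. Define $\tau:A^\ZZ\to A^\ZZ$ by
\[ \tau x(i):=x(i)*x(i+1). \]
These are exactly the bipermutive cellular automata with two neighbours. For $0<p<1$ and $z\in A^\ZZ$, let
\[ P_z:=\bigotimes_{i\in\ZZ}\bigl((1-p)\delta_{z(i)}+p\,\U_A\bigr). \]
Our PCA is the Markov kernel $x\mapsto P_{\tau x}$. (The parameter $p$ is called $\tilde\varepsilon$ in~\cite{LR}.) Both $\tau$ and this kernel preserve $\mu:=\U_A^{\otimes\ZZ}$. Let $(X_n)$ be the stationary chain with marginal $\mu$, set $Z_n:=\tau X_n$, and let $\F^{A,p}$ be the filtration generated by $(X_n)_{n\le0}$.

There is an \emph{error} at $(n,i)$ if $X_n(i)\ne Z_{n-1}(i)$. To parametrize errors, fix a group law on $A$, written multiplicatively; it is $*$ itself when $*$ is a group law. Then
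\[ X_n=Z_{n-1}\,\xi_n, \]
where $\xi_n$ is independent of the past and has independent coordinates of law $\nu:=(1-p)\delta_1+p\,\U_A$. We also note that the \emph{mirror image}
\begin{equation}
\label{eq:mirror}
\check X_n(i):=X_n(-i-n),\qquad \check Z_n(i)=Z_n(-i-n-1),
\end{equation}
is the chain associated with $(A\op,p)$.

All these PCA are ergodic~\cite{MST}. Indeed, fix a finite interval $J$ and condition on the trajectory of the cells to its right, which evolve autonomously. Then $X_n|_J$ is a Markov chain whose transition matrices are doubly stochastic, with entries at least $(p/|A|)^{|J|}$. After $n$ steps its law is within $(1-p^{|J|})^n$ of the uniform law, from any initial configuration. In particular $\F^{A,p}$ has trivial tail.

\subsection{The results}

For a group $G$, let $G^\circ$ be the quotient of $G$ by its hypercentre, obtained by dividing by the centre as long as it is non-trivial. This quotient is trivial exactly when $G$ is nilpotent. We write $\sim$ for isomorphism of filtrations. Below, $p_0>0$ is an absolute constant.

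\begin{theo}
\label{thm:dichotomy}
If the group $G$ is nilpotent, then $\F^{G,p}$ is of product type for every $p$. Otherwise, $\F^{G,p}$ is not standard for any $p<p_0$.
\end{theo}

\begin{theo}
\label{thm:groups}
Let $G,H$ be groups and $p,q<p_0$. Then $\F^{G,p}\sim\F^{H,q}$ if and only if either both groups are nilpotent, or $p=q$ and $G^\circ\cong H^\circ$.
\end{theo}

The last statement concerns typical rules. A \emph{homotopy} from a quasigroup $A$ onto a quasigroup $B$ is a triple of surjections $\pi_0,\pi_1,\pi_2:A\to B$ such that $\pi_0(a)*\pi_1(b)=\pi_2(a*b)$ for all $a,b$. It is an \emph{isotopy} if the three maps are bijective.

\begin{definition}
\label{def:acentral}
A quasigroup $A$ is \emph{acentral} if $|A|\ge6$ and, for all $a\neq a'$ and all $c,c'$, the system
\begin{equation}
\label{eq:system}
a*u=a'*u',\qquad u*c=u'*c'
\end{equation}
has at most $|A|/2$ solutions $(u,u')$. It is \emph{asymmetric} if the identity triple is the only isotopy from $A$ to $A$, and there is none from $A\op$ to $A$.
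\end{definition}

\begin{theo}
\label{thm:generic}
Let $A,B$ be acentral and asymmetric, and $p,q<p_0$. Then $\F^{A,p}$ is not standard, and $\F^{A,p}\sim\F^{B,q}$ if and only if $p=q$ and $B$ is isomorphic to $A$ or to $A\op$. The proportion of Latin squares of order $N$ which are acentral and asymmetric tends to $1$ as $N\to\infty$.
\end{theo}

Our automata are in fact exponentially ergodic~\cite{Taati,MT}. B\'erard~\cite{Berard} proved that exponentially ergodic one-dimensional PCA with positive rates admit a coupling from the past by i.i.d.\ random maps, each covering a block of several time steps. Theorem~\ref{thm:dichotomy} shows that single steps do not suffice in general, since such a coupling would make the filtration standard. For the same reason, ergodicity does not imply the uniform cosiness of~\cite[Section~2.5]{LR}.

The main probabilistic step is to show that discrepancies between two copies survive under \emph{every} real-time coupling, however non-local. The result of Bramson and Neuhauser~\cite{BN}, as used in~\cite{LR}, gives survival under one particular coupling. In physics, spreading of damage for a whole family of couplings was proposed as an intrinsic notion in~\cite{HWD}.

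Section~\ref{sec:static} deals with standardness, Section~\ref{sec:rigidity} with rigidity, and Section~\ref{sec:dyn} with the consequences for the dynamical classification.

\section{Standard and non-standard filtrations}
\label{sec:static}

\subsection{What we need from the theory}

We follow~\cite{ES,LR}. Two filtrations are \emph{isomorphic} if they are generated by processes with the same law. A filtration $\F$ is \emph{immersed} in $\G$ if, for each $n$, $\F_n\subset\G_n$ and $\F_{n+1}$ is independent of $\G_n$ given $\F_n$. It is \emph{immersible} in $\G$ if it is isomorphic to a filtration immersed in $\G$. It is \emph{of product type} if it is generated by independent variables, and \emph{standard} if it is immersible in a filtration of product type.

Standardness is equivalent to \emph{I-cosiness}~\cite{ES}: for each finite-valued $\F_0$-measurable $W$ and each $\delta>0$, there are two copies $\F',\F''$ of $\F$, both immersed in $\F'\vee\F''$ and independent up to some time, such that $\PP(W'\ne W'')<\delta$.

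For our chains, a \emph{real-time coupling from time $t$} consists of a filtration $(\G_n)_{n\ge t}$, two $\G_t$-measurable configurations $Z'_t,Z''_t$, and two adapted processes $(X'_n)_{n>t}$, $(X''_n)_{n>t}$ such that, with $Z'_n=\tau X'_n$ and $Z''_n=\tau X''_n$,
\[ \Law(X'_n\mid\G_{n-1})=P_{Z'_{n-1}},\qquad \Law(X''_n\mid\G_{n-1})=P_{Z''_{n-1}}. \]
Each of $\xi'_n$ and $\xi''_n$ is then independent of $\G_{n-1}$. Their joint conditional law is arbitrary.

If $H$ is a quotient of the group $G$, the image of the chain $(G,p)$ is the chain $(H,p)$, and it generates a filtration immersed in $\F^{G,p}$.

\subsection{The centre is invisible}

The first half of Theorem~\ref{thm:dichotomy} comes from the following result.

\begin{theo}
\label{thm:centre}
Let $C$ be a central subgroup of $G$, and $0<p<1$. If $C\ne G$, then $\F^{G,p}\sim\F^{G/C,p}$. If $C=G$, then $\F^{G,p}$ is generated by independent diffuse variables.
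\end{theo}

The case $C=G$ is due to Lanthier and de la Rue~\cite[Section~2.4]{LR}. We use their idea of steering the Abelian dynamics through the resampled cells, together with the skew-product structure of multiplicative automata~\cite{Pivato}.

\begin{proof}
Write $\F=\F^{G,p}$. Bars denote images in $G/C$, and $\rho:G/C\to G$ is a set-theoretic section. Put $K_n:=[2n,-2n]$ for $n\le 0$. Then $Z_{n-1}|_{K_n}$ is a function of $X_{n-1}|_{K_{n-1}}$. Also, any given $X_l(i)$ is a function of $X_n|_{K_n},\xi_{n+1},\dots,\xi_l$ as soon as $|n|$ is large enough. Choose times $0=n_0>n_1>\cdots$ such that, with $\Lambda_r:=K_{n_r}$,
\begin{equation}
\label{eq:windows}
(1-p^{|\Lambda_r|})^{n_r-n_{r+1}}\xrightarrow[r\to\infty]{}0.
\end{equation}

\emph{New innovations.} Let $n_{r+1}<n\le n_r$. The law of $\xi_n|_{K_n}$ dominates $p^{|\Lambda_r|}$ times the measure $\U_G^{\otimes\Lambda_r}\otimes\nu^{\otimes(K_n\setminus\Lambda_r)}$, and the other coordinates of $\xi_n$ form an independent diffuse variable. Hence there are random variables $\chi_n\in\{0,1\}$ and $U_n$ such that:
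\begin{itemize}
\item $(\xi_n|_{K_n},\chi_n,U_n)$ generates $\tribu(\xi_n)$, and $U_n$ is diffuse and independent of the first two components;
\item $\PP(\chi_n=1)=p^{|\Lambda_r|}$, and given $\chi_n=1$ the law of $\xi_n|_{K_n}$ is the product measure above.
\end{itemize}
Write $Z_{n-1}=\rho(\bar Z_{n-1})\,d_n$ with $d_n\in C^\ZZ$. On $C^\ZZ$, $\tau^uc(i)$ is the product of $c(i)$ and a function of the coordinates to the right of $i$. So there is a unique $c_n\in C^\ZZ$, trivial outside $\Lambda_r$, such that
\[ \tau^{n_r-n}c_n=\tau^{n_r-n}d_n\quad\text{on }\Lambda_r. \]
It is a function of $Z_{n-1}|_{K_n}$. Set $\hat\xi_n:=\xi_nc_n$ if $\chi_n=1$, and $\hat\xi_n:=\xi_n$ otherwise. Put $\Theta_n:=(\hat\xi_n|_{K_n},\chi_n,U_n)$. By invariance of the uniform law, $\Theta_n$ is independent of $\F_{n-1}$.

\emph{Decoding.} We claim that $\F_l$ equals $\HH_l:=\tribu(\Theta_n,\bar X_n|_{K_n}:n\le l)$. Take $r$ with $n_r\le l$, and let $\Omega_r$ be the event that $\chi_n=1$ for some $n\in(n_{r+1},n_r]$. On $\Omega_r$, consider the last such $n$. Then
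\[ X_n=\rho(\bar Z_{n-1})\,\hat\xi_n\cdot d_nc_n^{-1}. \]
For central $c$ we have $\tau(xc)=\tau x\,\tau c$, so the factor $d_nc_n^{-1}$ has no effect on $X_{n_r}|_{\Lambda_r}$. Moreover $\xi=\hat\xi$ at times $n+1,\dots,n_r$. Thus on $\Omega_r$ we can compute $X_{n_r}|_{K_{n_r}}$ from $\HH_{n_r}$.

At any time $n$, $X_{n-1}|_{K_{n-1}}$ determines $c_n$. Together with $\Theta_n$ it therefore determines the whole of $\xi_n$, and then $X_n|_{K_n}$. So on $\Omega_r$ we also recover $\xi_n$ for $n_r<n\le l$, and hence $X_l(i)$ if $r$ is large. Since $\PP(\Omega_r)\to1$ by~\eqref{eq:windows}, the claim follows. This settles the case $C=G$.

\emph{Absorbing the extra randomness.} Assume $C\ne G$. The variable $\bar\xi_n|_{K_n}$ is a function of $\Theta_n$, and conditionally on it both $\Theta_n$ and $\bar\xi_n$ are diffuse. Hence there is a copy $\eta_n$ of $\bar\xi_n$ which generates $\tribu(\Theta_n)$ and equals $\bar\xi_n$ on $K_n$.

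For $t<0$, let $Y^{t}$ coincide with $\bar X$ up to time $t$, and then follow $Y^t_n=(\tau Y^t_{n-1})\eta_n$. It has the law of $\bar X$, and by induction $Y^t_n=\bar X_n$ on $K_n$ for all $n$. Consequently each $Y^t_l(i)$ is eventually constant as $t\to-\infty$. The limit $Y$ has the law of $\bar X$ and is adapted to $\F$. Its past at time $l$ determines $\eta_n$ and $\bar X_n|_{K_n}$ for $n\le l$. So $Y$ generates $\HH=\F$.
\end{proof}

\subsection{Acentral quasigroups}

\begin{prop}
\label{prop:acentral}
A group with trivial centre is acentral. The proportion of Latin squares of order $N$ which are acentral and asymmetric tends to $1$.
\end{prop}

\begin{proof}
A non-trivial group with trivial centre has at least six elements. The system~\eqref{eq:system} reads $u'=gu=uh$, with $g=a'^{-1}a\ne1$ and $h=cc'^{-1}$. The solutions $u$, if any, form a coset of the centralizer of $g$, which is a proper subgroup.

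McKay and Wanless~\cite{MW} proved that the proportion of Latin squares with a non-trivial autoparatopism tends to $0$. This gives asymmetry.

For acentrality, fix any quasigroup of order $N$ and replace $a*b$ by $\theta(a)*b$, where $\theta$ is a uniform random permutation. This preserves the uniform law on Latin squares. The system becomes $u'=\alpha u$, $\theta u'=\beta\theta u$. Here $\alpha$ and $\beta$ range over two sets of at most $N^2$ permutations which do not depend on $\theta$, and $\alpha$ has no fixed point.

Fix $\alpha,\beta$. Count the quintuples $(u_1,\dots,u_5)$ of solutions of $\theta\alpha u=\beta\theta u$ for which the ten points $u_l,\alpha u_l$ are distinct. The expected count is at most $N^{10}(N-10)!/N!=O(1)$. If there are more than $N/2$ solutions, the count is at least $(N/2-12)^5$, so this has probability $O(N^{-5})$. A union bound over $\alpha,\beta$ concludes.
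\end{proof}

\subsection{Survival of discrepancies}

Given a real-time coupling, define the sets of \emph{discrepancies}
\[ D_n:=\{i:X'_n(i)\ne X''_n(i)\},\qquad E_n:=\{i:Z'_n(i)\ne Z''_n(i)\}. \]
They obey two rules, the second because $*$ is cancellative.
\begin{itemize}
\item[(R1)] $D_n$ and $E_{n-1}$ differ only at sites where one of the copies has an error at time $n$.
\item[(R2)] If exactly one of $i,i+1$ is in $D_n$, then $i\in E_n$. If neither is, then $i\notin E_n$.
\end{itemize}
The rest of the paper relies on the following theorem.

\begin{theo}
\label{thm:survival}
There is an absolute constant $p_0\in(0,1/400]$ with the following property. Let $A$ be acentral and $p<p_0$. There is an integer $T$ such that, with $W:=(Z_n|_{[0,T]})_{-T<n\le0}$, for all sufficiently negative $t$ and every real-time coupling from time $t$,
\[ \PP(W'\ne W''\mid\G_t)\ge\tfrac12\quad\text{on the event}\quad E_t\cap\bigl[0.45|t|,\,0.55|t|\bigr]\ne\emptyset. \]
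\end{theo}

We first outline the proof. By (R2), an interval of agreement shrinks by one site at each step. The coupling can oppose this in two ways. It can create a new interval of agreement inside a run of discrepancies, or it can merge two intervals by killing the discrepancies between them. Acentrality limits the length of a new interval to about $1/p$. A kill has probability about $p$, so at first sight mergers compete with shrinking on equal terms. What breaks the tie is that the boundary of a long interval is seldom thin enough to be removed by a kill. A block argument then concludes.

\subsubsection{Long intervals of agreement are not created}

The next lemma is the only step of the proof which uses acentrality.

\begin{lemma}
\label{lemma:nucleation}
Let $A$ be acentral, $p\le1/400$, $z',z''\in A^\ZZ$, and let $J$ be a finite interval. There are events $\E',\E''\subset A^\ZZ$, depending only on the coordinates in $J$, with
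\[ P_{z'}(\E'),\ P_{z''}(\E'')\le\exp\bigl(-p\lfloor|J|/3\rfloor/56\bigr), \]
such that if $x'\notin\E'$, $x''\notin\E''$ and $\tau x'=\tau x''$ on $J$, then $x'=x''$ on $J$.
\end{lemma}

\begin{proof}
Take $h:=\lfloor|J|/3\rfloor$ disjoint triples $\{i-1,i,i+1\}$ in $J$. For each, let $S_i$ be the set of $u\in A$ for which some word $(a,b,c)$, differing from $z''|_{[i-1,i+1]}$ in at most one place, satisfies
\[ z'(i-1)*u=a*b,\qquad u*z'(i+1)=b*c,\qquad b\ne u. \]
If only the first letter may differ, the second equation determines $u$. If only the last letter may differ, the first equation does. If only the middle letter may differ, then $a,c$ are fixed and $b\ne u$ forces $a\ne z'(i-1)$, so there are at most $|A|/2$ values of $u$. Thus $|S_i|\le|A|/2+2\le5|A|/6$.

Call the triple \emph{spoiled} if $x'$ equals $z'$ at $i\pm1$ and $x'(i)\notin S_i$. Under $P_{z'}$ the triples are spoiled independently, each with probability at least $(1-p)^2p/6\ge p/7$. Let $\E'$ be the event that at most $ph/14$ are spoiled. Let $\E''$ be the event that $x''$ differs from $z''$ in two or more places in at least $ph/14$ triples. Chernoff's bounds give
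\[ P_{z'}(\E')\le e^{-ph/56},\qquad P_{z''}(\E'')\le(42ep)^{ph/14}\le e^{-ph/14}. \]
If $\tau x'=\tau x''$ on $J$ and $x'|_J\ne x''|_J$, then by cancellation $x'$ and $x''$ differ at every site of $J$. In each spoiled triple, $x''$ must then differ from $z''$ in at least two places. So $x'\in\E'$ or $x''\in\E''$.
\end{proof}

\subsubsection{Rare events in disjoint boxes}

A coupling can correlate distant regions of space, but the errors of one copy remain independent. We therefore build our bad events from events which involve the fresh errors of one copy only.

Fix a real-time coupling from time $t$. A \emph{box} is a finite rectangle $R$ of space-time sites $(n,i)$ with $n>t$. A \emph{test in $R$ for $X'$, of cost $c$}, is an event $\E$ together with a stopping time $s$, such that:
\begin{itemize}
\item $\E\subset\{s<\infty\}$ and $\PP(\E\mid\G_s)\le c$;
\item on $\{s=n\}$, $\E$ is determined by $\G_n$ and by the variables $\xi'_l(i)$ with $(l,i)\in R$, $l>n$.
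\end{itemize}
Tests for $X''$ are defined in the same way.

\begin{lemma}
\label{lemma:tests}
Consider $M$ disjoint boxes, each with finitely many tests of total cost at most $\kappa\le1$. Given $\G_t$, the probability that a test occurs in every box is at most $(2\sqrt\kappa)^M$.
\end{lemma}

\begin{proof}
To a test in $R$ for $X'$, attach the non-negative martingale
\[ c+\mathbf 1_{s<n}\bigl(\PP(\E\mid\G_n)-\PP(\E\mid\G_s)\bigr),\qquad n\ge t. \]
It starts at $c$, and its final value is at least $1$ on $\E$. Its value at time $n$ is determined by $\G_{n-1}$ and the $\xi'_n(i)$ with $(n,i)\in R$.

In each box, add the martingales of all tests for $X'$. Given $\G_{n-1}$, the sums for different boxes are independent at time $n$, so their product is a martingale. Hence tests for $X'$ occur in $M'$ prescribed boxes with conditional probability at most $\kappa^{M'}$. The same holds for $X''$. There are $2^M$ ways to assign a copy to each box, and in each of them one copy gets at least $M/2$ boxes.
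\end{proof}

\subsubsection{Fronts}

Let $m\ge1$ be an integer and $k:=20m$. A \emph{$w$-front} at time $n$ is a site $e\in E_n$ such that $E_n\cap(e,e+w]=\emptyset$. By (R2), in a step without errors a $w$-front with $w\ge1$ stays in place and becomes a $(w-1)$-front.

Let $e$ be a $k$-front at time $n$, and let $F_u$ be the set of sites where $\tau^uZ'_n$ and $\tau^uZ''_n$ differ. We say that $u\in[0,k)$ is \emph{fragile} for $(n,e)$ if $|F_u\cap[e-m,e]|\le2$.

\begin{lemma}
\label{lemma:fragile}
At most $40(2+\log_2m)$ values of $u$ are fragile.
\end{lemma}

\begin{proof}
The passage from $F_u$ to $F_{u+1}$ obeys (R2), and $e\in F_u$ for all $u<k$. For fragile $u$, write $F_u\cap[e-m,e]=\{e-d,e\}$ with $d=d(u)\in[0,m]$. Induction on $v$ gives two facts, as long as $u+v<k$.
\begin{itemize}
\item If $1\le v<d$, then $F_{u+v}$ contains $e-d$ and $e-v$, and nothing between them. As it also contains $e$, the value $u+v$ is not fragile.
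\item If $d+v\le m$, the smallest element of $F_{u+v}\cap[e-m,e]$ is $e-d-v$.
\end{itemize}
Suppose the next fragile value is $u+v$ with $v\le m/2$. Then $d\le v$, and so $d(u+v)=d+v\ge\max(2d,1)$. A run of fragile values with spacings at most $m/2$ thus has at most $2+\log_2m$ terms. There are at most $40$ maximal runs.
\end{proof}

\begin{lemma}
\label{lemma:front}
Let $h\ge t$ be an integer, $s$ a stopping time with values in $[h,h+k]\cup\{\infty\}$, and $e$ a $\G_s$-measurable element of $E_s$. Let $R$ be a box which contains $(h,h+k]\times[e-26k,e+26k]$ whenever $s<\infty$. There are tests in $R$ of total cost $O(p\log k+p^2k^4)$ such that, if $s<\infty$ and none of them occurs:
\begin{itemize}
\item[(a)] if $E_s\cap(e,e+25k]=\emptyset$, then $E_{h+k}$ meets $[e-2m,\ e+25k]$;
\item[(b)] if $E_s\cap[e-25k,e)=\emptyset$, then $E_{h+k}$ meets $[e-25k,\ e-(h+k-s)+2m]$.
\end{itemize}
The implied constant is absolute.
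\end{lemma}

\begin{proof}
Part (b) is part (a) for the mirror image~\eqref{eq:mirror}, so we prove (a). Only errors in the strip $(s,h+k]\times[e-25k,e+25k]$ are considered. For each copy, our first test is that it has two errors in the strip. This costs $O(p^2k^4)$. From now on there are at most two errors altogether.

We describe one \emph{round}. It starts at a stopping time $s_0$, with a $w$-front $e_0$ known at that time, where $w\in\{25k,5k\}$. Initially $(s_0,e_0,w)=(s,e,25k)$. For each copy, we add the test that it has an error at $(s_0+u+1,e_0)$ for some $u$ fragile for $(s_0,e_0)$ with $s_0+u<h+k$. By Lemma~\ref{lemma:fragile} this costs $O(p\log k)$. Assume that these tests do not occur.

If the strip contains no error after time $s_0$, then $e_0\in E_{h+k}$ and we stop. Otherwise let $s_1=s_0+u+1$ be the next time of an error. The set $E_{s_1-1}$ coincides with $F_u$ on $[e_0-m,e_0]$ and misses $(e_0,e_0+w-k]$. If $u$ is fragile, there is no error at $(s_1,e_0)$. If it is not, two errors cannot remove three discrepancies. In both cases $D_{s_1}$ meets $[e_0-m,e_0]$.

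Also, $D_{s_1}$ has at most two elements in $(e_0,e_0+w-k]$. So some element $e_1\ge e_0-m$ of $D_{s_1}$ is followed by at least $(w-k-2)/3\ge w/5+1$ consecutive sites outside $D_{s_1}$, none beyond $e_0+w-k$. By (R2), $e_1$ is a $(w/5)$-front at time $s_1$, and
\[ e_0-m\le e_1,\qquad e_1+w/5\le e_0+w. \]
We take the smallest such front. If $w=25k$, we start a second round from $(s_1,e_1,5k)$. After two rounds no error is left, and the resulting $k$-front survives until time $h+k$. By the displayed inequalities, all the fronts and the empty intervals to their right lie in $[e-2m,e+25k]$.
\end{proof}

\subsubsection{Good boxes}

We now fix the scales:
\[ m:=\lceil p^{-1/10}\rceil,\qquad k=20m,\qquad L:=k\lceil p^{-19/20}\rceil,\qquad T:=30L. \]
For $p\le1/400$ we have $L\ge60k$. We describe the construction for the box $R=(0,T]\times[-L,41L]$, and use it for its translates. Put $\Delta:=[0,40L]$. A \emph{post} is an element $c$ of $L\ZZ\cap\Delta$. It is \emph{clear} at time $n$ if $E_n\cap[c-25k,c+25k]=\emptyset$. The box carries the following tests.
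\begin{itemize}
\item[(T1)] For $0<n\le T$ and each interval $J\subset\Delta$ of $L$ sites: the events $X'_n\in\E'$ and $X''_n\in\E''$ of Lemma~\ref{lemma:nucleation}, applied to $Z'_{n-1},Z''_{n-1}$.
\item[(T2)] For $0<n\le T$, $i\in\Delta$ and each copy: the set $E_{n-1}\cap[i,40L]$ has at least five elements, and this copy has errors at time $n$ on at least three of the first five.
\item[(T3)] For $h\in k\ZZ\cap[0,T)$ and each post $c$, let $s$ be the first time in $[h,h+k]$ at which $c$ is clear. We take the tests of Lemma~\ref{lemma:front} for the nearest element of $E_s\cap\Delta$ on each side of $c$. (If there is no such time or element, the stopping time is $\infty$.)
\end{itemize}
The total cost is at most
\[ \kappa(p)=O\Bigl(L^2e^{-p\lfloor L/3\rfloor/56}+L^2p^3+\frac Lk\bigl(p\log k+p^2k^4\bigr)\Bigr)=O\Bigl(p^{1/20}\log\frac1p\Bigr), \]
with an absolute constant. The box is \emph{good} if none of its tests occurs, and \emph{bad} otherwise.

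\begin{lemma}
\label{lemma:box}
If $R$ is good and $E_T\cap[0,10L]=\emptyset$, then $E_0\cap[10L,30L]=\emptyset$.
\end{lemma}

\begin{proof}
Let $h\in k\ZZ\cap[0,T)$, $b-a\ge10L$ and $[a,b+k]\subset\Delta$. We show that
\begin{equation}
\label{eq:slab}
E_{h+k}\cap[a,b]=\emptyset\quad\Longrightarrow\quad E_h\cap[a+2m,\ b+k-2m]=\emptyset.
\end{equation}
Since $2m=k/10$, applying this $T/k$ times gives $E_0\cap[3L,37L]=\emptyset$, which is enough.

There are at least eight posts in $[a+L,b-L]$, and all are clear at time $h+k$. Let $s$ be the first time in $[h,h+k]$ at which one of them, say $c$, is clear. This is the time used for $c$ in (T3).

If $e$ is the nearest element of $E_s\cap\Delta$ to the left of $c$, Lemma~\ref{lemma:front}(a) shows that $E_{h+k}$ meets $[e-2m,c]$. Hence $e<a+2m$. Likewise, by (b), the nearest element to the right of $c$ exceeds $b+(h+k-s)-2m$. Thus
\[ E_s\cap[a+2m,\ b+(h+k-s)-2m]=\emptyset, \]
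and it remains to see that $s=h$.

Suppose $s>h$, and put $J:=[a+2m,b-2m]$. By (T1), $D_s\cap J=\emptyset$. By (R1), every element of $E_{s-1}\cap J$ carries an error at time $s$. So by (T2) there are at most four such elements. The neighbourhoods $[c-25k,c+25k]$ of our eight posts are disjoint subsets of $J$. Hence one of these posts is clear at time $s-1$, a contradiction.
\end{proof}

\subsubsection{Comparison with oriented percolation}

We finish with a contour argument of the usual kind (see~\cite{Durrett}).

\begin{proof}[Proof of Theorem~\ref{thm:survival}]
Write $t=t_0-rT$ with $-T<t_0\le0$, and put $J_j:=[10Lj,10L(j+1)]$. To a vertex $(a,b)\in\ZZ_+^2$ attach the time $n=t_0-(a+b)T$ and the index $j=a+2b$. The vertex \emph{agrees} if $E_n\cap J_j=\emptyset$. If $a+b<r$, its box is $R+(n-T,10Lj)$.

By Lemma~\ref{lemma:box}, if a vertex agrees and its box is good, then $(a+1,b)$ and $(a,b+1)$ agree. Distinct vertices with the same $j$ modulo $5$ have disjoint boxes. So by Lemma~\ref{lemma:tests}, for small $p$, any $M$ given vertices all have bad boxes with conditional probability at most $(2\sqrt{\kappa(p)})^{M/5}$.

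Condition on $\G_t$, and assume that $E_t$ meets $[0.45|t|,0.55|t|]$. For large $|t|$, it then meets some $J_j$ with $4r/3\le j\le5r/3$. Thus some vertex $(\alpha,\beta)$ with $\alpha+\beta=r$ and $r/3\le\alpha,\beta\le2r/3$ does not agree. If $W'=W''$, the origin agrees.

Inside $[0,\alpha]\times[0,\beta]$, orient each dual edge which separates an agreeing vertex from a non-agreeing one so that the agreeing vertex is on its right. The flow so defined is conserved in the interior, and its net inflow through the left and top sides is $1$. So it contains a self-avoiding path from the left or top side to the bottom or right side. Let $\ell$ be its length, and $\ell^+$ its number of east or south steps. Each such step has on its right a vertex with a bad box, and a vertex serves for at most two of them.

If the path joins adjacent sides, then $\ell^+\ge\ell/2$. If it goes from left to right, then $\ell^+>\alpha$ and $\ell-\ell^+\le\ell^++\beta-\alpha\le2\ell^+$. The top-to-bottom case is symmetric. So the path always prescribes at least $\ell/6$ bad boxes.

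There are $r$ possible starting points. If $\ell\le r/3$, the path must cut off the corner $(0,0)$ or $(\alpha,\beta)$, which leaves at most $2\ell$ of them. Hence there are at most $3\ell\,3^\ell$ paths of length $\ell$, and
\[ \PP(W'=W''\mid\G_t)\le\sum_{\ell\ge1}3\ell\,3^\ell\bigl(2\sqrt{\kappa(p)}\bigr)^{\ell/30}. \]
This is at most $1/2$ when $p$ is smaller than an absolute constant $p_0$.
\end{proof}

\subsection{The dichotomy}

\begin{corollary}
\label{cor:nonstandard}
If $A$ is acentral and $p<p_0$, then $\F^{A,p}$ is not standard.
\end{corollary}

\begin{proof}
Take two jointly immersed copies, independent up to some time. For sufficiently negative $t$, they give a real-time coupling from time $t$ in which $Z'_t,Z''_t$ are independent with law $\mu$. Letting $t\to-\infty$ in Theorem~\ref{thm:survival} gives $\PP(W'\ne W'')\ge1/2$. So the filtration is not I-cosy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
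Apply Theorem~\ref{thm:centre} along the upper central series. If $G$ is nilpotent, $\F^{G,p}$ is generated by independent diffuse variables. Otherwise
\begin{equation}
\label{eq:hypercentre}
\F^{G,p}\sim\F^{G^\circ,p},
\end{equation}
and Corollary~\ref{cor:nonstandard} applies to $G^\circ$ by Proposition~\ref{prop:acentral}.
\end{proof}

\section{Rigidity}
\label{sec:rigidity}

An isomorphism of filtrations has no reason to respect cells. We show that in the distant past it must, and that the same holds for an immersion when the noise levels agree.

\begin{theo}
\label{thm:rigidity}
Let $A$ be any quasigroup and $0<p<1$. Let $B$ be acentral and $q<p_0$. If $\F^{B,q}$ is immersible in $\F^{A,p}$, then $p\le q$. If moreover $p=q$, there are surjections $\pi_{u,j}:A\to B$, $0\le u,j\le2$, such that for all $u,j\in\{0,1\}$ the triple $(\pi_{u,j},\pi_{u,j+1},\pi_{u+1,j})$ is a homotopy from $A$ or from $A\op$ onto $B$.
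\end{theo}

We fix the notation for the proof. Let $X$ be the chain $(A,p)$, and let $Y$ be a chain $(B,q)$ on the same space, whose filtration is immersed in that of $X$. Put $V_n:=\tau Y_n$, and let $Q_v$ be the analogue of $P_z$ for $(B,q)$.

A \emph{past before $t$} is a sequence $\omega=(x_n)_{n<t}$. Choose Borel maps $\Psi_t$ such that $Y_t=\Psi_t((X_n)_{n<t},X_t)$. Let $z(\omega)$ and $v(\omega)$ be the values of $Z_{t-1}$ and $V_{t-1}$ computed from $\omega$. By immersion, for almost every $\omega$,
\begin{equation}
\label{eq:push}
\Psi_t(\omega,\cdot)\ \text{ sends }\ P_{z(\omega)}\ \text{ to }\ Q_{v(\omega)}.
\end{equation}
Let $N$ be a large integer, and set
\[ I:=[0.46N,\,0.54N],\qquad K:=[-2N,2N]. \]
All asymptotics refer to $N\to\infty$, with everything else fixed.

\subsection{One state determines the other}

The first step turns survival of discrepancies into a functional relation. Its last lines follow the argument of~\cite[Section~3.4]{LR}.

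\begin{lemma}
\label{lemma:function}
There are $\eta=\eta_N\to0$ and, for $-N-1\le t\le-N+2$, maps $\phi_t:A^\ZZ\to B^I$ depending only on the coordinates in $K$, such that $\PP\bigl(V_t|_I\ne\phi_t(Z_t)\bigr)\le\eta$.
\end{lemma}

\begin{proof}
Let $W$ be the variable of Theorem~\ref{thm:survival} for the chain $Y$. It is a function of $(X_n)_{n\le0}$. So, outside an event of probability $\eta/4$ with $\eta\to0$, it equals a function $\tilde W$ of the $X_n(i)$ with $-N/2\le n\le0$ and $|i|\le N/2$. In turn, $\tilde W$ is a function of $Z_t|_K$ and $\xi_{t+1},\dots,\xi_0$.

Take two copies of $(X_n)_{n\le t}$ which share $Z_t|_K$ and are independent given it. Continue them with the same fresh variables $\xi_n$, $n>t$. Then $\tilde W'=\tilde W''$, so $\PP(W'\ne W'')\le\eta/2$. By~\eqref{eq:push}, the two copies of $Y$ form a real-time coupling from time $t$. Theorem~\ref{thm:survival} therefore gives $\PP(V'_t|_I\ne V''_t|_I)\le\eta$.

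Let $\phi_t(Z_t)$ be a most likely value of $V_t|_I$ given $Z_t|_K$. The largest entry of a probability vector is at least the sum of the squares of its entries. Hence
\[ \PP\bigl(V_t|_I=\phi_t(Z_t)\bigr)\ge\PP(V'_t|_I=V''_t|_I)\ge1-\eta.\qedhere \]
\end{proof}

From now on $t\in\{-N,-N+1,-N+2\}$. A past $\omega$ before $t$ is \emph{regular} if it satisfies~\eqref{eq:push}, if $v(\omega)|_I=\phi_{t-1}(z(\omega))$, and if
\[ P_{z(\omega)}\bigl\{x:\ (\tau\Psi_t(\omega,x))|_I\ne\phi_t(\tau x)\bigr\}\le\sqrt\eta. \]
The past is regular with probability at least $1-\eta-\sqrt\eta$.

\begin{lemma}
\label{lemma:stability}
There is $\delta=\delta_N\to0$ with the following property. If $\omega,\omega'$ are regular pasts before $t$, and $z(\omega),z(\omega')$ differ in at most four sites, then
\[ P_{z(\omega)}\bigl\{x:\ \Psi_t(\omega,x)|_I\ne\Psi_t(\omega',x)|_I\bigr\}\le\delta. \]
\end{lemma}

\begin{proof}
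We have $P_{z(\omega')}\ge cP_{z(\omega)}$ with $c:=(p/|A|)^4$. So there is a coupling $(x,x')$ of $P_{z(\omega)}$ and $P_{z(\omega')}$ which dominates $c$ times the diagonal image of $P_{z(\omega)}$. The configurations $y=\Psi_t(\omega,x)$ and $y'=\Psi_t(\omega',x')$ have laws $Q_{v(\omega)}$ and $Q_{v(\omega')}$.

Outside an event of probability $2\sqrt\eta$, $x=x'$ implies $\tau y=\tau y'$ on $I$. By Lemma~\ref{lemma:nucleation}, outside an event of probability $2e^{-q\lfloor|I|/3\rfloor/56}$, this implies $y=y'$ on $I$. Take for $\delta$ the sum of these two probabilities, divided by $c$.
\end{proof}

\subsection{Recovering the noise and the cells}

Let $z^{i,a}$ be the configuration $z$ with its $i$-th coordinate replaced by $a$. A site $i\in K$ is \emph{usable} for $\omega$ if $\omega$ is regular and, for each $a\in A$, there is a regular past $\omega_a$ with $z(\omega_a)=z(\omega)^{i,a}$. Regular pasts realize a set of configurations of $\mu$-measure $1-o(1)$, and $\mu$ is a uniform product measure. So each $i$ is usable with probability $1-o(1)$, uniformly in $i$.

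Let $M_i\le|A|$ be the number of distinct values of $\phi_{t-1}(Z_{t-1}^{i,a})$ as $a$ varies. The variable $V_{t-1}|_I$ is uniform on $B^I$. By Fano's inequality, $\Phi:=\phi_{t-1}(Z_{t-1})$ has entropy at least $|I|\log|B|-o(N)$. The coordinates of $Z_{t-1}$ are independent, so Han's inequality gives
\[ H(\Phi)\le\sum_{i\in K}H\bigl(\Phi\bigm|Z_{t-1}|_{K\setminus\{i\}}\bigr)\le\sum_{i\in K}\EE\log M_i. \]
The unusable sites contribute $o(N)$ to the last sum, and therefore
\begin{equation}
\label{eq:entropy}
\EE\sum_{i\text{ usable}}\log M_i\ \ge\ |I|\log|B|-o(N).
\end{equation}

\begin{lemma}
\label{lemma:response}
Let $i$ be usable for $\omega$, and let $j\in I$ be such that the map $\pi(a):=\phi_{t-1}(z(\omega)^{i,a})(j)$ is not constant. Then
\[ P_{z(\omega)}\bigl\{x:\ \Psi_t(\omega,x)(j)=\pi(x(i))\bigr\}\ \ge\ \frac{1-q-2\delta}{1-p}. \]
\end{lemma}

\begin{proof}
Let $\lambda_a$ be the law of $\Psi_t(\omega,x)(j)$ under $P_{z(\omega)}$ conditioned on $x(i)=a$. Let $\bar\lambda$ be the average of the $\lambda_a$ over $a\in A$. Under $P_{z(\omega_a)}$, the law of $\Psi_t(\omega,x)(j)$ is $(1-p)\lambda_a+p\bar\lambda$. By Lemma~\ref{lemma:stability}, this is within $\delta$ in total variation of the law of $\Psi_t(\omega_a,x)(j)$. By regularity of $\omega_a$, the latter is the point mass at $\pi(a)$ with weight $1-q$, plus $q\,\U_B$.

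Given $a$, choose $a'$ with $\pi(a')\ne\pi(a)$. Evaluate the relations for $a$ and $a'$ at the letter $\pi(a)$, and subtract:
\[ (1-p)\bigl(\lambda_a(\pi(a))-\lambda_{a'}(\pi(a))\bigr)\ge1-q-2\delta. \]
So $\lambda_a(\pi(a))\ge(1-q-2\delta)/(1-p)$ for every $a$.
\end{proof}

By~\eqref{eq:entropy}, the situation of this lemma occurs for every large $N$. Letting $N\to\infty$, we get $p\le q$, the first assertion of Theorem~\ref{thm:rigidity}.

\emph{We now assume $p=q$.} For a regular past $\omega$ before $t$ and $j\in I$, a \emph{source} of $j$ is a pair $(i,\pi)$, with $i\in K$ and $\pi:A\to B$, such that
\[ P_{z(\omega)}\bigl\{x:\ \Psi_t(\omega,x)(j)\ne\pi(x(i))\bigr\}\le2\delta/(1-p). \]
For irregular pasts there are no sources.

\begin{lemma}
\label{lemma:sources}
For $N$ large enough, the following holds.
\begin{itemize}
\item[(a)] If $(i,\pi)$ is a source of $j$, then $\pi$ is onto and $v(\omega)(j)=\pi(z(\omega)(i))$.
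\item[(b)] If $\omega,\omega'$ are as in Lemma~\ref{lemma:stability}, any source of $j$ for $\omega$ equals any source of $j$ for $\omega'$. In particular sources are unique.
\item[(c)] Two different sites of $I$ cannot have sources with the same $i$.
\item[(d)] The expected number of sites of $I$ without a source is $o(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ have law $P_{z(\omega)}$, so that $y=\Psi_t(\omega,x)$ has law $Q_{v(\omega)}$.

(a) The variable $y(j)$ takes each value with probability at least $p/|B|$, so $\pi$ is onto. The events $y(j)=v(\omega)(j)$ and $x(i)=z(\omega)(i)$ each have probability at least $1-p$. They can therefore occur together with $y(j)=\pi(x(i))$.

(b) Let $(i,\pi)$ and $(i',\pi')$ be the two sources. By Lemma~\ref{lemma:stability}, and since $P_{z(\omega)}\le(|A|/p)^4P_{z(\omega')}$, we have $\pi(x(i))\ne\pi'(x(i'))$ with probability $O(\delta)$. If the pairs were different, this probability would be at least $(p/|A|)^2$, because $\pi$ is not constant.

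(c) Suppose $j\ne j'$ share the site $i$. By (a), $y$ equals $v(\omega)$ at both $j$ and $j'$ with probability at least $1-p-O(\delta)$. But this probability is $(1-p+p/|B|)^2\le(1-5p/6)^2<1-p$.

(d) Let $i$ be usable. By Lemma~\ref{lemma:response}, each coordinate of $\phi_{t-1}(z(\omega)^{i,a})$ which varies with $a$ has its source at $i$. By (c) there is at most one such coordinate. So $M_i\le|B|$, and $M_i=1$ unless $i$ is the source site of some $j\in I$. By uniqueness of sources, the left side of~\eqref{eq:entropy} is at most $\log|B|$ times the expected number of $j\in I$ with a source.
\end{proof}

\subsection{Recovering the operation}

\begin{proof}[End of the proof of Theorem~\ref{thm:rigidity}]
By Lemma~\ref{lemma:sources}(d), we can choose three deterministic consecutive sites $j_0,j_0+1,j_0+2$ in $I$ which, with probability $1-o(1)$, have sources at each of the three times $t$. Let $\pi_{u,l}$ be the map in the source of $j_0+l$ at time $-N+u$. It is enough to show that each of the four required triples is a homotopy with probability $1-o(1)$.

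Fix $t\in\{-N,-N+1\}$ and $j\in\{j_0,j_0+1\}$. Write a past before $t+1$ as $(\omega,x)$. Let $\E$ be the set of those for which:
\begin{itemize}
\item $j$ and $j+1$ have sources $(i_0,\pi_0)$ and $(i_1,\pi_1)$ for $\omega$;
\item $\Psi_t(\omega,x)$ takes the values $\pi_0(x(i_0))$ at $j$ and $\pi_1(x(i_1))$ at $j+1$;
\item $j$ has a source for $(\omega,x)$.
\end{itemize}
Then $\PP(\E)=1-o(1)$, and $i_0\ne i_1$ by Lemma~\ref{lemma:sources}(c).

Let $x^{a,b}$ be obtained from $x$ by writing $a$ at $i_0$ and $b$ at $i_1$. Given $\omega$, its law is at most $(|A|/p)^2P_{z(\omega)}$. Hence, with probability $1-o(1)$, $(\omega,x^{a,b})\in\E$ for \emph{all} $a,b\in A$. Suppose that this holds.

Any two of the configurations $\tau x^{a,b}$ differ in at most four sites. By Lemma~\ref{lemma:sources}(b), the source $(i_2,\pi_2)$ of $j$ for $(\omega,x^{a,b})$ does not depend on $(a,b)$. Computing $V_t(j)=Y_t(j)*Y_t(j+1)$ directly and by Lemma~\ref{lemma:sources}(a), we obtain
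\[ \pi_0(a)*\pi_1(b)=\pi_2\bigl(x^{a,b}(i_2)*x^{a,b}(i_2+1)\bigr)\qquad(a,b\in A). \]
The left side depends on $a$ and on $b$, so $\{i_0,i_1\}=\{i_2,i_2+1\}$. The right side is therefore identically $\pi_2(a*b)$ or identically $\pi_2(b*a)$.
\end{proof}

\subsection{Proofs of the classification theorems}

We recall the classical fact that a homotopy between groups yields a surjective homomorphism. Indeed, if $\pi_0(a)\pi_1(b)=\pi_2(ab)$, put
\[ \theta(a):=\pi_0(1)^{-1}\pi_2(a)\pi_1(1)^{-1}=\pi_0(1)^{-1}\pi_0(a)=\pi_1(a)\pi_1(1)^{-1}. \]
The last two expressions give $\theta(a)\theta(b)=\theta(ab)$. Recall also that a group is isomorphic to its opposite.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Filtrations generated by independent diffuse variables are all isomorphic. Together with Theorem~\ref{thm:centre} and~\eqref{eq:hypercentre}, this proves that the conditions are sufficient.

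Conversely, let $\F^{G,p}\sim\F^{H,q}$. By Theorem~\ref{thm:dichotomy}, either both groups are nilpotent or neither is. In the second case $\F^{G^\circ,p}\sim\F^{H^\circ,q}$, and Theorem~\ref{thm:rigidity} applies in both directions. It gives $p=q$, and then shows that each of the finite groups $G^\circ,H^\circ$ is a quotient of the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Non-standardness is Corollary~\ref{cor:nonstandard}, and the last assertion is Proposition~\ref{prop:acentral}. The conditions for isomorphism are sufficient by~\eqref{eq:mirror}.

If the filtrations are isomorphic, Theorem~\ref{thm:rigidity} applied in both directions gives $p=q$ and $|A|=|B|$. Its homotopies are thus isotopies. By asymmetry, at most one triple is an isotopy from $A$ or $A\op$ to $B$. The triples with $(u,j)=(0,0),(0,1),(1,0)$ therefore coincide, so $\pi_{0,0}=\pi_{0,1}=\pi_{1,0}$. This map is an isomorphism from $A$ or $A\op$ to $B$.
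\end{proof}

At a fixed noise level, immersibility reproduces the quotient order on groups with trivial centre.

\begin{corollary}
Let $G,H$ be groups, $H$ not nilpotent, and $p<p_0$. Then $\F^{H,p}$ is immersible in $\F^{G,p}$ if and only if $H^\circ$ is a quotient of $G$.
\end{corollary}

\begin{proof}
Replace $H$ by $H^\circ$ using~\eqref{eq:hypercentre}. A quotient generates an immersed filtration, and the converse follows from Theorem~\ref{thm:rigidity}.
\end{proof}

\section{Factor filtrations}
\label{sec:dyn}

\subsection{A phase transition in the dynamical classification}

Every sigma-algebra of $\F^{A,p}$ is invariant under the spatial shift $\sigma$, so $(\F^{A,p},\sigma)$ is a \emph{factor filtration} in the sense of~\cite{LR}. Dynamical isomorphism, standardness and I-cosiness are defined by requiring all maps and couplings to respect the shift. Each implies its static counterpart.

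\begin{corollary}
Let $A$ be a non-nilpotent group or an acentral quasigroup. Then $(\F^{A,p},\sigma)$ is dynamically standard for $p>1/3$, and it is neither dynamically standard nor dynamically I-cosy for $p<p_0$.

If $G,H$ are groups with trivial centre and $p,q<p_0$, then $(\F^{G,p},\sigma)$ and $(\F^{H,q},\sigma)$ are dynamically isomorphic if and only if $p=q$ and $G\cong H$.
\end{corollary}

\begin{proof}
Consider a two-neighbour PCA whose local transition laws dominate $p\,\U_A$. It is shown in~\cite[Section~3.3]{LR} that its factor filtration is dynamically standard when $1-p$ is below the critical value of oriented site percolation. This value is at least $2/3$~\cite{Liggett}. The other assertions follow from Theorems~\ref{thm:dichotomy} and~\ref{thm:groups} and Corollary~\ref{cor:nonstandard}, since a group isomorphism applied cell by cell commutes with $\sigma$.
\end{proof}

\subsection{Questions}

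For a non-nilpotent group, is there a single critical value of $p$ between the standard and non-standard regimes? If so, does Theorem~\ref{thm:groups} hold up to this value? Our constant $p_0$ is very small, and the proof says nothing on these points.

Theorem~\ref{thm:rigidity} leaves open whether $\F^{G,q}$ can be immersible in $\F^{G,p}$ when $G$ is not nilpotent and $p<q<p_0$.

Finally, the isomorphism of Theorem~\ref{thm:centre} is built around the origin and does not commute with the shift. So our arguments do not decide whether the dynamical classification can see the centre. For Abelian groups, this is the question raised in~\cite[Section~3.3]{LR}.

\begin{thebibliography}{99}

\bibitem{Benzoni} S.~Benzoni, \emph{Confined extensions and non-standard dynamical filtrations}, arXiv:2306.15269.

\bibitem{Berard} J.~B\'erard, \emph{Coupling from the past for exponentially ergodic one-dimensional probabilistic cellular automata}, arXiv:2106.07219.

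\bibitem{BN} M.~Bramson and C.~Neuhauser, \emph{Survival of one-dimensional cellular automata under random perturbations}, Ann. Probab. \textbf{22} (1994).

\bibitem{Durrett} R.~Durrett, \emph{Oriented percolation in two dimensions}, Ann. Probab. \textbf{12} (1984).

\bibitem{ES} M.~\'Emery and W.~Schachermayer, \emph{On Vershik's standardness criterion and Tsirelson's notion of cosiness}, S\'eminaire de Probabilit\'es XXXV, Lecture Notes in Math. 1755, Springer, 2001.

\bibitem{HHR} D.~Heicklen, C.~Hoffman and D.~J. Rudolph, \emph{Entropy and dyadic equivalence of random walks on a random scenery}, Adv. Math. \textbf{156} (2000).

\bibitem{HWD} H.~Hinrichsen, J.~S. Weitz and E.~Domany, \emph{An algorithm-independent definition of damage spreading: application to directed percolation}, J. Stat. Phys. \textbf{88} (1997).

\bibitem{LR} P.~Lanthier and T.~de la Rue, \emph{Classification of backward filtrations and factor filtrations: examples from cellular automata}, arXiv:2103.04610.

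\bibitem{Liggett} T.~M. Liggett, \emph{Survival of discrete time growth models, with applications to oriented percolation}, Ann. Appl. Probab. \textbf{5} (1995).

\bibitem{MST} I.~Marcovici, M.~Sablik and S.~Taati, \emph{Ergodicity of some classes of cellular automata subject to noise}, Electron. J. Probab. \textbf{24} (2019).

\bibitem{MT} I.~Marcovici and S.~Taati, \emph{Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful}, arXiv:2605.16904.

\bibitem{MW} B.~D. McKay and I.~M. Wanless, \emph{On the number of Latin squares}, Ann. Comb. \textbf{9} (2005).

\bibitem{Pivato} M.~Pivato, \emph{Multiplicative cellular automata on nilpotent groups: structure, entropy, and asymptotics}, J. Stat. Phys. \textbf{110} (2003).

\bibitem{Taati} S.~Taati, \emph{Reversible cellular automata in presence of noise rapidly forget everything}, arXiv:2105.00725.

\bibitem{Tsirelson} B.~Tsirelson, \emph{Triple points: from non-Brownian filtrations to harmonic measures}, Geom. Funct. Anal. \textbf{7} (1997).

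\bibitem{Vershik} A.~M. Vershik, \emph{Theory of decreasing sequences of measurable partitions}, Algebra i Analiz \textbf{6} (1994).

\bibitem{VG} A.~M. Vershik and A.~D. Gorbulsky, \emph{Scaled entropy of filtrations of $\sigma$-fields}, arXiv:0706.2758.

\end{thebibliography}

\end{document}
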